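\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\,d\mathrm{vol}_f}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Embedded self--shrinkers are proper or grow exponentially]{Complete embedded self--shrinkers are proper or grow exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete embedded self--shrinker in $\R^{m+1}$ which is not proper has a drifted Laplacian with positive bottom of the spectrum, and geodesic balls of volume at least $e^{(2-o(1))R}$. Nothing is assumed on the curvature, the topology or the dimension. Hence the conjecture of H.-D. Cao on polynomial volume growth holds for every embedded self--shrinker whose intrinsic growth rate is less than $2$. We also show that any two complete immersed self--shrinkers with growth rates less than $2$ intersect, and that a complete embedded minimal hypersurface of the round sphere with subexponential volume growth is compact.
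\end{abstract}

\subjclass[2020]{53C21, 53C42, 53E10}
\keywords{Self--shrinkers, properness, volume growth, Frankel property, drifted Laplacian}

\maketitle
\tableofcontents

\section*{Introduction}

A self--shrinker is a connected, isometrically immersed hypersurface without boundary $x\colon\Sigma^m\to\R^{m+1}$ that solves
\[
\mathbf{H}=-x^{\bot},
\]
where $\mathbf{H}=\tr\A$ is the mean curvature vector and $\A$ is the second fundamental form. We call it \emph{embedded} if $x$ is injective. In particular, an embedded self--shrinker is allowed to accumulate on itself. Completeness will be assumed only where it is stated. The basic examples are the products $\mathbb{S}^k_{\sqrt k}\times\R^{m-k}$, $0\le k\le m$.

Much of the theory, starting with the classification of mean convex self--shrinkers by T.~Colding and W.~Minicozzi, \cite{CM-generic}, requires the volume of $\Sigma$ inside Euclidean balls to grow polynomially. By the work of Q.~Ding and Y.~L.~Xin, \cite{DX}, and of X.~Cheng and D.~Zhou, \cite{CZ}, a complete self--shrinker has this property exactly when it is proper. H.-D.~Cao conjectured that completeness alone is enough, \cite{CL}. This conjecture motivated the paper \cite{PR} of S.~Pigola and M.~Rimoldi, who tested it on self--shrinkers confined to a ball or a half--space, using curvature bounds, intrinsic volume growth and the spectrum of the drifted Laplacian.

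For immersions the conjecture fails. The non--closed Abresch--Langer curves, \cite{AL,Ha}, are complete and bounded, and their products with $\R^{m-1}$ are non--proper self--shrinkers isometric to $\R^m$. For embeddings it is a problem of Calabi--Yau type. The classical properness theorems for embedded minimal surfaces, \cite{CM-CY,MR}, control the topology or the injectivity radius in order to produce a lamination, and without any control non--proper examples exist, \cite{AM,Tori}. Here we show that for self--shrinkers a very weak control of the \emph{intrinsic} volume suffices.

Put $f=|x|^2/2$, $d\vol_f=e^{-f}d\vol$ and $\Delta_f=\Delta-\ip{\nabla f}{\nabla\,\cdot}$. Let $\lambda_1(-\Delta_f^\Sigma)$ be the bottom of the spectrum. If $\Sigma$ is complete, its \emph{growth rate} is
\[
\omega(\Sigma)=\liminf_{R\to\infty}\frac{\log\vol_f(B_R^\Sigma)}{R},
\]
where $B_R^\Sigma$ is the geodesic ball about a fixed point.

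\begin{theorem}\label{th_main}
Let $x\colon\Sigma^m\to\R^{m+1}$ be a complete embedded self--shrinker. The following are equivalent.
\begin{itemize}
\item[(a)] $x$ is proper.
\item[(b)] $\Sigma$ has extrinsic polynomial volume growth.
\item[(c)] $\vol(B_R^\Sigma)=O(R^m)$ as $R\to\infty$.
\item[(d)] $\omega(\Sigma)<2$.
\item[(e)] $\lambda_1(-\Delta_f^\Sigma)=0$.
\end{itemize}
\end{theorem}

The new implications are (d)$\Rightarrow$(a) and (e)$\Rightarrow$(a). The Abresch--Langer products satisfy (c), (d) and (e), so embeddedness cannot be dropped. Since $\vol_f\le\vol$, the theorem exhibits a gap: the geodesic balls of a complete embedded self--shrinker have volume either $O(R^m)$ or at least $e^{(2-o(1))R}$. It also shows that, in any result on complete embedded self--shrinkers, extrinsic polynomial growth can be replaced by (d), by (e), or by $f$--parabolicity, which implies (e). We record two instances. The first concerns the question studied in \cite{PR}, and the second uses \cite[Theorem 0.17]{CM-generic}.

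\begin{corollary}
Let $\Sigma$ be a complete embedded self--shrinker with $\omega(\Sigma)<2$ or $\lambda_1(-\Delta_f^\Sigma)=0$.
\begin{itemize}
\item[(a)] If $x(\Sigma)$ is bounded, then $\Sigma$ is compact.
\item[(b)] If $\Sigma$ is mean convex, then it is one of the products $\mathbb{S}^k_{\sqrt k}\times\R^{m-k}$.
\end{itemize}
\end{corollary}

Behind Theorem \ref{th_main} there is an intersection principle. The half--space theorem of \cite{PR} has been extended to other barriers and to pairs of properly embedded self--shrinkers; see \cite{CE,IPR,CM-Frankel}. In the next statement neither hypersurface has to be proper or embedded.

\begin{theorem}\label{th_frankel}
Let $x_i\colon\Sigma_i^m\to\R^{m+1}$, $i=1,2$, be self--shrinkers. Assume that each $\Sigma_i$ either is complete with $\omega(\Sigma_i)<2$, or satisfies $\lambda_1(-\Delta_f^{\Sigma_i})=0$. Then $x_1(\Sigma_1)\cap x_2(\Sigma_2)\ne\emptyset$.
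\end{theorem}

The spectral part of the argument does not use completeness. It therefore applies to cones, and gives a result of Calabi--Yau type in the sphere.

\begin{theorem}\label{th_sphere}
\begin{itemize}
\item[(a)] Every embedded self--shrinker with $\vol_f(\Sigma)=\infty$, complete or not, satisfies $\lambda_1(-\Delta_f^\Sigma)>0$.
\item[(b)] Let $M^m$, $m\ge2$, be a complete, connected, injectively immersed minimal hypersurface of $\mathbb{S}^{m+1}$. If $M$ is non--compact, then $\lambda_1(-\Delta^M)>0$. In particular, $M$ has at least exponential volume growth.
\end{itemize}
\end{theorem}

The proof has three steps. If $\Sigma$ grows slowly and is not proper, we average it over distant regions and obtain a measure on $\R^{m+1}$. This follows the idea of J.~Plante for leaves of foliations, \cite{Pl}. The support $Z$ of the measure obeys a maximum principle, as do the area blow--up sets of B.~White, \cite{Wh}. Next, $Z$ cannot touch a sufficiently unstable domain of $\Sigma$. This replaces the stability of limit leaves, \cite{MPR}, which is not available here: without curvature bounds the approaching sheets may be joined by infinitely many necks. Finally, every domain that avoids $Z$ has first eigenvalue at least $1$. This contradicts slow growth.

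The number $2$ is the growth rate that corresponds, in the inequality $\lambda_1\le\omega^2/4$ of R.~Brooks, \cite{Br}, to the eigenvalue $1$ of the coordinate functions. We do not prove that it is optimal. Nor do we settle Cao's conjecture for all embedded self--shrinkers: non--proper examples of exponential or faster growth are neither excluded nor constructed here.

\section{Some notations}

The symbols $D$ and $\nabla$ denote the Euclidean derivative and the gradient along a hypersurface. Norms $\|\cdot\|$ are taken in $L^2(d\vol_f)$, and $\Div_f=e^f\Div(e^{-f}\,\cdot)$. For a function $F$ on an open subset of $\R^{m+1}$ and an $m$--plane $P$ we set
\[
\cL_PF=\tr_PD^2F-\ip{x}{DF}.
\]
If $X$ is a vector field on $\R^{m+1}$, the self--shrinker equation gives
\begin{equation}\label{div}
\Div_f(X^T)=\tr_{T\Sigma}DX-\ip{x}{X},\qquad \Delta_f(F\circ x)=\cL_{T\Sigma}F.
\end{equation}
The stability operator, acting on functions, is
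\[
L=\Delta_f+1+|\A|^2.
\]
For an open set $U\subseteq\Sigma$, the numbers $\lambda_1(-\Delta_f^U)$ and $\lambda_1(-L^U)$ are the infima of the corresponding Rayleigh quotients over $\mathrm{Lip}_c(U)$. A \emph{compact domain} is a connected, relatively compact open set with smooth, possibly empty, boundary. We shall use Barta's inequality $\lambda_1(-\Delta_f^U)\ge\inf_U(-\Delta_fu/u)$, valid for smooth $u>0$, and the Simons type identity, \cite{CM-generic},
\begin{equation}\label{simons}
\tfrac12\Delta_f|\A|^2=|\nabla\A|^2+|\A|^2(1-|\A|^2).
\end{equation}
We also need the following result.

\begin{theorem}[{\cite[Theorem 1.1]{DX}, \cite[Theorem 4.1]{CZ}}]\label{th_DXCZ}
For a complete self--shrinker the following are equivalent: properness; extrinsic polynomial volume growth; extrinsic volume growth $O(R^m)$; and $\vol_f(\Sigma)<\infty$.
\end{theorem}

\section{Self--shrinkers with slow growth}

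Let $s\ge0$. An \emph{$s$--sequence} on a self--shrinker, or on an open subset of it, is a sequence of compactly supported Lipschitz functions $\eta_i\ge0$ such that
\[
\|\eta_i\|=1,\qquad |\nabla\eta_i|\le s\eta_i+e_i,\qquad \|e_i\|\to0.
\]
The next lemma contains all that we use about the growth and spectral assumptions. Testing the stability operator with $|\A|$, as in part (c), goes back to \cite{CM-generic} in this context.

\begin{lemma}\label{lem_slow}
Let $\Sigma$ be a self--shrinker. Assume either that $\lambda_1(-\Delta_f^\Sigma)=0$, or that $\Sigma$ is complete with $\omega(\Sigma)<2$. Then there exists $s\in[0,1)$ such that:
\begin{itemize}
\item[(a)] $\Sigma$ carries an $s$--sequence, and hence $\lambda_1(-\Delta_f^\Sigma)\le s^2<1$;
\item[(b)] if $\vol_f(\Sigma)=\infty$, then $\Sigma\setminus K$ carries an $s$--sequence for every compact set $K$;
\item[(c)] $\lambda_1(-L^\Sigma)\le-1$.
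\end{itemize}
\end{lemma}

\begin{proof}
Given $K$, fix $\chi\in C_c^\infty(\Sigma)$ with $0\le\chi\le1$ and $\chi=1$ near $K$.

Suppose first that $\lambda_1(-\Delta_f^\Sigma)=0$, and take $s=0$. Then (a) and (c) follow from the definitions. By Rellich's theorem, a subsequence of a $0$--sequence $\eta_i$ converges in $L^2_{\rm loc}$ to a constant, and this constant lies in $L^2(d\vol_f)$. If $\vol_f(\Sigma)=\infty$ it must be zero. Normalizing $(1-\chi)\eta_i$ then gives (b).

Suppose now that $\Sigma$ is complete and $\omega(\Sigma)<2$. Choose $\omega(\Sigma)/2<s<1$ and an increasing sequence $R_i\to\infty$ with
\begin{equation}\label{radii}
e^{-2sR_i}\vol_f(B^\Sigma_{R_i+1})\to0.
\end{equation}
Let $\rho$ be the distance from the centre of these balls. For $r\ge0$ put
\[
\psi_{r,i}=\big(\min\{1,e^{-s(\rho-r)}\}-e^{-s(R_i-r)}\big)_+ .
\]
These functions have compact support, increase with $i$, and satisfy
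\begin{equation}\label{gradpsi}
|\nabla\psi_{r,i}|\le s\psi_{r,i}+se^{sr}e^{-sR_i}\mathbf 1_{B^\Sigma_{R_i}}.
\end{equation}
For fixed $r$, the last term tends to $0$ in $L^2(d\vol_f)$. Normalizing $\psi_{0,i}$ gives (a).

For (b), choose $i=i(r)$ so large that the last term of \eqref{gradpsi} has norm at most $1$ and $\psi_{r,i}\ge1/2$ on $B_r^\Sigma$. Put $\eta_r=(1-\chi)\psi_{r,i}$. Then $\|(|\nabla\eta_r|-s\eta_r)_+\|\le1+\|\nabla\chi\|$, while $\|\eta_r\|\to\infty$ as $r\to\infty$. Normalizing gives (b).

It remains to prove (c). If $\A\equiv0$, then $\Sigma$ is a hyperplane through the origin and $\lambda_1(-L^\Sigma)=-1$. So we may assume that $\A\not\equiv0$ and $\lambda_1(-L^\Sigma)>-\infty$. Testing this lower bound with a standard cut--off function gives
\begin{equation}\label{totalA}
\int_{B_R^\Sigma}|\A|^2\dv\le C\,\vol_f(B^\Sigma_{R+1}).
\end{equation}
For $\psi\in\mathrm{Lip}_c(\Sigma)$, integration by parts in \eqref{simons} and Kato's inequality yield
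\[
\int\Big(\big|\nabla(\psi|\A|)\big|^2-(1+|\A|^2)\psi^2|\A|^2\Big)\dv\le\big\||\A|\nabla\psi\big\|^2-2\|\psi\A\|^2 .
\]
Take $\psi=\psi_{0,i}$. By \eqref{radii}, \eqref{gradpsi} and \eqref{totalA} we have $\||\A|\nabla\psi\|\le s\|\psi\A\|+o(1)$. Moreover, $\|\psi\A\|$ stays away from zero. Therefore $\lambda_1(-L^\Sigma)\le s^2-2<-1$.
\end{proof}

\section{A maximum principle}

We say that a closed set $Z\subseteq\R^{m+1}$ \emph{satisfies the maximum principle} if the following holds. Whenever $F$ is smooth near $a\in Z$, $DF(a)\neq0$, and $F|_Z$ has a local maximum at $a$, then
\begin{equation}\label{MP}
\cL_PF(a)\le0\qquad\text{for }P=DF(a)^\perp.
\end{equation}

Let $\eta_i$ be an $s$--sequence, and consider the probability measures $\mu_i=x_\#(\eta_i^2\,d\vol_f)$ on $\R^{m+1}$. By \eqref{div} with $X=x$,
\[
\big\||x|\eta_i\big\|^2-m=2\int\eta_i\ip{\nabla\eta_i}{x^T}\dv\le2\|\nabla\eta_i\|\,\big\||x|\eta_i\big\|.
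\]
Thus the second moments of $\mu_i$ are bounded, and a subsequence converges weakly to a probability measure $\mu$. We call the non--empty closed set $Z=\supp\mu$ a \emph{limit support} of the sequence.

\begin{proposition}\label{prop_MP}
Every limit support of an $s$--sequence satisfies the maximum principle.
\end{proposition}

\begin{proof}
Suppose that \eqref{MP} fails at $a$, and normalize $F(a)=0$. Put $G=F+CF^2-|x-a|^4$. For every $m$--plane $P$,
\[
\cL_PG(a)=\cL_PF(a)+2C\,|\mathrm{proj}_PDF(a)|^2.
\]
By compactness, this is positive for all $P$ once $C$ is large. Hence there are $c>0$ and a closed ball $B$, of centre $a$ and radius $r$, such that $\cL_PG\ge c$ on $B$ for all $P$, and $G\le-|x-a|^4$ on $Z\cap B$.

Fix $0<\delta<r^4$ with $s^2\delta\le c$, and let $w=(G+\delta)_+$. Choose a smooth $\psi\ge0$, supported in the interior of $B$, which equals $1$ near the compact set $Z\cap B\cap\{G\ge-\delta\}$. The compact set $\supp D\psi\cap\{G\ge-\delta\}$ does not meet $Z$, so its $\mu_i$--measure tends to zero. Apply \eqref{div} to $X=\psi w^2DG$, multiply by $\eta_i^2$ and integrate by parts. We get
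\[
\int\eta_i^2\psi\big(cw^2+2w|\nabla G|^2\big)\dv\le2s\int\eta_i^2\psi w^2|\nabla G|\dv+o(1).
\]
Since $2sw^2|\nabla G|\le2w|\nabla G|^2+s^2w^3/2$, in the limit we obtain
\[
\int\psi w^2\big(c-s^2w/2\big)\,d\mu\le0.
\]
On $Z\cap B$ we have $w\le\delta$, so the integrand is non--negative on $Z$. It is positive at $a\in\supp\mu$, a contradiction.
\end{proof}

\section{Self--shrinkers near an unstable domain}

A self--shrinker that does not cross an unstable domain may still accumulate on it. We show that this has a cost, in the form of a weighted Poincar\'e inequality whose constant is the instability of the domain. The geometry of the accumulating hypersurface plays no role.

\begin{proposition}\label{prop_unstable}
Let $U$ be a compact domain in a self--shrinker $x_1\colon\Sigma_1\to\R^{m+1}$. Let $x_2\colon\Sigma_2\to\R^{m+1}$ be an open subset of a self--shrinker, with $x_2(\Sigma_2)\cap x_1(\overline U)=\emptyset$. If $\lambda_1(-L^U)<-s^2$, then every limit support $Z$ of an $s$--sequence on $\Sigma_2$ is disjoint from $x_1(U)$.
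\end{proposition}

\begin{proof}
Put $\Lambda=-\lambda_1(-L^U)>s^2$, and let $V=1+|\A|^2$ be the potential of $\Sigma_1$. Let $u\in C^\infty(\overline U)$ be the first Dirichlet eigenfunction, so that $\Delta_fu+Vu=\Lambda u$. We normalize it so that $0<u\le1$ in $U$.

\smallskip
\noindent\emph{Step 1: normal coordinates.}
Let $N$ be the set of pairs $(p,v)$ with $p\in U$, $v$ normal to $\Sigma_1$ at $p$, and $|v|<\varepsilon_0$. For small $\varepsilon_0$, the map $E(p,v)=x_1(p)+v$ is a local diffeomorphism near the compact set $\overline N$. In particular, the cardinality of its fibres in $N$ is bounded. Set
\[
\widetilde\Sigma=\{(p,v,z)\in N\times\Sigma_2:\ E(p,v)=x_2(z)\}.
\]
The projection $\widetilde\Sigma\to\Sigma_2$ is a local diffeomorphism with fibres of bounded cardinality. We use it to pull back the immersion, the measure and functions. We regard $u(p)$, $V(p)$ and $y=|v|$ as functions on $N$ and on $\widetilde\Sigma$. By disjointness, $y>0$ on $\widetilde\Sigma$. Below, $C$ depends only on $U$.

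Let $n=v/y$, and let $\kappa_1,\dots,\kappa_m$ be the principal curvatures of $\Sigma_1$ at $p$, with the sign for which $\sum\kappa_j=\ip{x_1(p)}{n}$. In a local inverse of $E$ we have $Dy=n$. The Hessian $D^2y$ vanishes on $n$, and its other eigenvalues are $\kappa_j/(1+y\kappa_j)$. If $\nu$ is a unit normal of $\widetilde\Sigma$, its component orthogonal to $n$ has length $|\nabla y|$. Hence, on $\widetilde\Sigma$, formula \eqref{div} gives
\begin{equation}\label{lapy}
\begin{split}
\Delta_fy&=\sum_j\frac{\kappa_j}{1+y\kappa_j}-D^2y(\nu,\nu)-\ip{x_1(p)}{n}-y\\
&\le-Vy+C(y^2+|\nabla y|^2).
\end{split}
\end{equation}
The quantity $\cL_Pu$ is a Lipschitz function of $(p,v,P)$. It equals $(\Lambda-V)u$ when $v=0$ and $P=T_p\Sigma_1$. The angle between $T\widetilde\Sigma$ and $T_p\Sigma_1$ is at most $C|\nabla y|$. Therefore, on $\widetilde\Sigma$,
\begin{equation}\label{lapu}
\Delta_fu\ge(\Lambda-V)u-C(y+|\nabla y|).
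\end{equation}

\smallskip
\noindent\emph{Step 2: a weighted Poincar\'e inequality.}
Choose $0<\delta<1$ with $\sigma:=(1-\delta)(\Lambda-2\delta)>s^2$. Then choose $1<k\le2$ with $(k-1)\max_{\overline U}V\le\delta$. Put
\[
t=\frac{y}{u^k},\qquad \alpha=\nabla\log y,\qquad\beta=\nabla\log u,\qquad G=\nabla\log t=\alpha-k\beta.
\]
On the set $\{t\le\varepsilon\}$ we have $y\le y/u\le\varepsilon$. Since $|\nabla y|=y|\alpha|$, inequalities \eqref{lapy} and \eqref{lapu} give there
\[
\Delta_f\log t\le-k\Lambda+(k-1)V-|\alpha|^2+k|\beta|^2+C\varepsilon(1+|\alpha|^2).
\]
Adding $2k\ip{\beta}{G}$ to both sides, we obtain
\[
u^{-2k}\Div_f(u^{2k}G)\le-\Lambda+\delta-|G|^2-k(k-1)|\beta|^2+C\varepsilon(1+|\alpha|^2).
\]
Now $|\alpha|^2\le2|G|^2+2k^2|\beta|^2$. So we can fix $\varepsilon<\varepsilon_0$ so small that the right side is at most $-(\Lambda-2\delta)-(1-\delta)|G|^2$.

Let $\zeta$ be a smooth non--increasing function, equal to $1$ for $t\le\varepsilon/2$ and to $0$ for $t\ge\varepsilon$. Define $W=u^{2k}\zeta(t)$ on $N$. Differentiating $\zeta$ produces the term $u^{2k}\zeta'(t)\,t|G|^2\le0$. Hence
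\begin{equation}\label{divW}
\Div_f(WG)\le-W\big(\Lambda-2\delta+(1-\delta)|G|^2\big)\quad\text{on }\widetilde\Sigma.
\end{equation}

Let $\eta\in\mathrm{Lip}_c(\Sigma_2)$. Over $\supp\eta$ we have $y\ge y_0$, where $y_0>0$ is the distance between the compact sets $x_2(\supp\eta)$ and $x_1(\overline U)$. Where also $W\neq0$, we have $u^k\ge y_0/\varepsilon$ and $y\le\varepsilon$. Thus $\eta^2W$ has compact support in $\widetilde\Sigma$. Multiply \eqref{divW} by $\eta^2$, integrate by parts, and use
\[
2|\eta||\nabla\eta||G|\le(1-\delta)\eta^2|G|^2+(1-\delta)^{-1}|\nabla\eta|^2.
\]
The result is
\begin{equation}\label{poincare}
\sigma\int_{\widetilde\Sigma}W\eta^2\dv\le\int_{\widetilde\Sigma}W|\nabla\eta|^2\dv.
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.}
Apply \eqref{poincare} to the $s$--sequence. Since $W\le1$ and the fibres of $\widetilde\Sigma\to\Sigma_2$ have bounded cardinality,
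\[
(\sqrt\sigma-s)\Big(\int_{\widetilde\Sigma}W\eta_i^2\dv\Big)^{1/2}\le C\|e_i\|\to0.
\]
Each point $(p,0)$ with $p\in U$ has a neighborhood $O\subset N$ on which $E$ is injective and $\inf W>0$. It follows that $\mu_i(E(O))\to0$. As $E(O)$ is open, $\mu(E(O))=0$, and so $x_1(p)\notin Z$.
\end{proof}

\section{Self--shrinkers in the complement of a closed set}

The half--space results of \cite{PR} rest on the fact that the distance from a hyperplane through the origin solves $\Delta_fu=-u$. For a curved barrier the distance is in general not a supersolution. An error term appears where the self--shrinker is transversal to the level sets of the distance; compare \cite{CM-dist}. We use instead the reciprocal of the density of the conformal metric of R.~Kulkarni and U.~Pinkall, \cite{KP}. The computation varies several contact points at once, in the spirit of \cite{ALL} and \cite{An}. We give it in full, since our barrier is only a closed set.

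\begin{proposition}\label{prop_barrier}
Let $Z\subset\R^{m+1}$ be a non--empty closed set that satisfies the maximum principle. Let $U$ be a compact domain in a self--shrinker, with $x(\overline U)\cap Z=\emptyset$. Then $\lambda_1(-\Delta_f^U)\ge1$.
\end{proposition}

\subsection{The barrier function}
In this subsection and the next, $x$ denotes a point of $\Omega=\R^{m+1}\setminus Z$, and $\Delta$ is the Euclidean Laplacian. Put
\[
\iota_x(y)=\frac{y-x}{|y-x|^2},\qquad Z_x=\{0\}\cup\iota_x(Z).
\]
The set $Z_x$ is compact, has at least two points, and depends continuously on $x$ in the Hausdorff distance. So the centre $c(x)$ and the radius $R(x)$ of the smallest closed ball containing $Z_x$ are continuous, and $|c|\le R$. Define
\[
h=\frac1{2R}>0,\qquad\gamma=2h\,(R^2-|c|^2)\ge0.
\]

Fix $x_0\in\Omega$. Write $h_0,\gamma_0,c_0,R_0$ for the values at $x_0$, and consider the polynomial
\[
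q(y)=h_0-2h_0\ip{c_0}{y-x_0}-\frac{\gamma_0}2|y-x_0|^2.
\]
It satisfies $|Dq|^2+2\gamma_0q\equiv1$. Where $q(x)>0$, let $c_q(x)=-Dq(x)/(2q(x))$; note that $c_q(x_0)=c_0$. Expanding $q$ about $x$, we find
\begin{equation}\label{sphere}
\begin{split}
|\iota_x(y)-c_q(x)|^2&=\frac1{4q(x)^2}+\frac{q(y)}{q(x)}\,|\iota_x(y)|^2,\\
|c_q(x)|^2&=\frac1{4q(x)^2}-\frac{\gamma_0}{2q(x)}.
\end{split}
\end{equation}
Taking $x=x_0$ shows that $q\le0$ on $Z$. For general $x$, it follows that $Z_x$ lies in a ball of radius $1/(2q(x))$. Thus
\begin{equation}\label{below}
h\ge q\quad\text{on }\Omega,\qquad h(x_0)=q(x_0).
\end{equation}

The centre of the smallest ball lies in the convex hull of the points of $Z_{x_0}$ on its boundary. So we can write
\[
c_0=\sum_jw_jb_j,\qquad w_j>0,\qquad\sum_jw_j=1,
\]
with affinely independent points $b_j\in Z_{x_0}$ such that $|b_j-c_0|=R_0$. Let $\mathcal F$ be the span of the vectors $b_j-c_0$, so that $\dim\mathcal F\ge1$. Let $(\cdot)^\perp$ denote the projection on $\mathcal F^\perp$.

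One of the $b_j$ may be $0$, and in that case $\gamma_0=0$. Every other $b_j$ equals $\iota_{x_0}(a_j)$ for some $a_j\in Z$ with $q(a_j)=0$. For these indices, let $S_j$ be the reflection across $b_j^\perp$, and put $t_j=2h_0^2w_j|b_j|^2>0$. Sums involving $t_j$ or $a_j$ run over these indices only.

The differential of $\iota_{x_0}$ at $a_j$ is $|b_j|^2S_j=|b_j|^2I-2b_j\otimes b_j$. Differentiating \eqref{sphere} in $y$ gives
\begin{equation}\label{normal}
Dq(a_j)=S_j(b_j-c_0)/R_0.
\end{equation}
From $\sum w_j|b_j|^2=R_0^2+|c_0|^2$ and $|b_j|^2(a_j-x_0)=b_j$ we get
\begin{equation}\label{moments}
\begin{gathered}
\sum t_j=1-h_0\gamma_0,\qquad\sum t_j(a_j-x_0)=-h_0Dq(x_0),\\
\gamma_0\sum t_j|a_j-x_0|^2=2\gamma_0h_0^2.
\end{gathered}
\end{equation}
Since $Dq(a_j)=Dq(x_0)-\gamma_0(a_j-x_0)$, these identities imply that $\sum t_jDq(a_j)=Dq(x_0)$, and then that
\begin{equation}\label{drift}
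\sum t_j\ip{a_j}{Dq(a_j)}=\ip{x_0}{Dq(x_0)}-h_0.
\end{equation}

\begin{lemma}\label{lem_expansion}
Let $x=x_0+v$ and $y_j=a_j+\alpha_j\in Z$, and suppose that $r=|v|+\sum|\alpha_j|$ is small. Then
\begin{equation}\label{expansion}
(h-q)(x)+\sum t_jq(y_j)\le\frac1{2h_0}\Big|\Big(v-\sum t_jS_j\alpha_j\Big)^{\perp}\Big|^2+O(r^3).
\end{equation}
Moreover, $h\in C^1(\Omega)$ and $|Dh|\le1$.
\end{lemma}

\begin{proof}
Put $b_j'=\iota_x(y_j)$, with $b_j'=0$ if $b_j=0$. By affine independence, there are weights $w_j'=w_j+O(r)$, with sum $1$, for which
\[
J=2q(x)\Big(\sum w_j'b_j'-c_q(x)\Big)=2q(x)\sum w_j'b_j'+Dq(x)
\]
is orthogonal to $\mathcal F$. We compute $J$ to first order, modulo $\mathcal F$. The change of weights contributes $2h_0\sum(w_j'-w_j)b_j\in\mathcal F$. Also,
\[
\sum w_j\big(|b_j|^2v-2\ip{b_j}{v}b_j\big)\equiv(R_0^2+|c_0|^2)v-2\ip{c_0}{v}c_0\pmod{\mathcal F}.
\]
Using $Dq(x_0)=-2h_0c_0$, we see that the terms in $\ip{c_0}{v}c_0$ cancel. Since $2h_0(R_0^2+|c_0|^2)+\gamma_0=1/h_0$, we are left with
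\begin{equation}\label{J}
J=\frac1{h_0}\Big(\sum t_jS_j\alpha_j-v\Big)^\perp+O(r^2).
\end{equation}

The points $b_j'$ belong to $Z_x$, so $R(x)^2$ is at least their variance:
\[
R(x)^2\ge\sum w_j'|b_j'-c_q(x)|^2-\Big|\sum w_j'b_j'-c_q(x)\Big|^2.
\]
Put $\Theta=-\sum t_jq(y_j)$, which is a sum of non--negative terms. Multiplying the last inequality by $4q(x)^2$ and using \eqref{sphere}, we obtain
\begin{equation}\label{ratio}
\frac{q(x)^2}{h(x)^2}\ge1-\frac{2}{h_0}\,\Theta\,(1+O(r))-|J|^2.
\end{equation}
Take first all $\alpha_j=0$. Together with \eqref{below}, this gives $0\le h-q\le K|v|^2$ near $x_0$, for some $K$. So $h$ is differentiable at $x_0$, with $Dh(x_0)=Dq(x_0)=-2h_0c_0$. As $x_0$ is arbitrary, $Dh=-2hc$ is continuous and $|Dh|\le1$.

If $\Theta>Kr^2$, the left side of \eqref{expansion} is negative. If $\Theta\le Kr^2$, then \eqref{ratio} gives $h-q\le\Theta+\frac{h_0}2|J|^2+O(r^3)$ at $x$, and \eqref{expansion} follows from \eqref{J}.
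\end{proof}

\subsection{The differential inequality}
We shall use the theorem on sums, \cite[Theorem 3.2]{CIL}, in the following form. Let $g_j$ be continuous functions on locally compact subsets $O_j$ of Euclidean spaces, and let $\Phi$ be smooth. Suppose that $\sum g_j(z_j)-\Phi(z)$ has a local maximum on $\prod O_j$ at a point $\hat z$ where $D\Phi=0$, and put $Q=D^2\Phi(\hat z)$. Then for every $\delta>0$ there are symmetric matrices $X_j$ such that
\[
(0,X_j)\in\overline J^{\,2,+}_{O_j}g_j(\hat z_j),\qquad\mathrm{diag}(X_j)\le Q+\delta Q^2.
\]
Here $\overline J^{\,2,+}_{O_j}$ is the closure of the second order superjet relative to $O_j$.

\begin{lemma}\label{lem_super}
In the sense of distributions on $\Omega$,
\begin{equation}\label{super}
\Delta h+\gamma\le\ip{x}{Dh}-h.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth, with $\varphi\le h$ near $x_0$ and $\varphi(x_0)=h_0$. Fix $\delta>0$ and let
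\[
\Phi=\frac1{2h_0}\Big|\Big(v-\sum t_jS_j\alpha_j\Big)^{\perp}\Big|^2+\delta\Big(|v|^2+\sum|\alpha_j|^2\Big).
\]
By Lemma \ref{lem_expansion}, the function $(\varphi-q)(x)+\sum t_jq(y_j)-\Phi$ has a local maximum at $x=x_0$, $y_j=a_j$, when $x$ ranges in $\Omega$ and each $y_j$ in $Z$. The theorem on sums provides a matrix $X\ge D^2(\varphi-q)(x_0)$ and matrices $X_j$, with $(0,X_j)\in\overline J^{\,2,+}_Z(t_jq)(a_j)$, such that
\begin{equation}\label{sums}
X(v,v)+\sum X_j(\alpha_j,\alpha_j)\le\frac1{h_0}\Big|\Big(v-\sum t_jS_j\alpha_j\Big)^{\perp}\Big|^2+C\delta\Big(|v|^2+\sum|\alpha_j|^2\Big)
\end{equation}
for all vectors $v$ and $\alpha_j$.

Let $T_j=Dq(a_j)^\perp$. If $(\xi,Y)$ is a superjet of $t_jq$ on $Z$ at a point $a$, then for each $\epsilon>0$ the function
\[
t_jq(y)-\ip{\xi}{y-a}-\tfrac12(Y+\epsilon I)(y-a,y-a)
\]
has a local maximum on $Z$ at $a$. Its gradient there is non--zero if $(a,\xi)$ is close to $(a_j,0)$, because $|Dq(a_j)|=1$. Applying \eqref{MP} and passing to the limit, we find
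\begin{equation}\label{traceXj}
\tr_{T_j}X_j\ge-t_j\big(m\gamma_0+\ip{a_j}{Dq(a_j)}\big).
\end{equation}

By \eqref{normal}, $S_jT_j$ is the orthogonal sum of $\mathcal F^\perp$ and $\mathcal F\cap(b_j-c_0)^\perp$. We add up \eqref{sums} over the following choices.
\begin{itemize}
\item[(i)] $v=z$ and $\alpha_j=S_jz$ for all $j$, where $z$ runs through an orthonormal basis of $\mathcal F^\perp$. There are at most $m$ such choices. By \eqref{moments}, each makes the first term on the right of \eqref{sums} equal to $h_0\gamma_0^2$.
\item[(ii)] $v$ runs through an orthonormal basis of $\mathcal F$, and all $\alpha_j=0$. That term vanishes.
\item[(iii)] For each $j$ in turn, $S_j\alpha_j$ runs through an orthonormal basis of $\mathcal F\cap(b_j-c_0)^\perp$, and all the other vectors are zero. That term vanishes again.
\end{itemize}
This gives
\[
\Delta(\varphi-q)(x_0)+\sum\tr_{T_j}X_j\le mh_0\gamma_0^2+C\delta.
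\]
Insert $\Delta q=-(m+1)\gamma_0$ and \eqref{traceXj}, use \eqref{moments} and \eqref{drift}, and let $\delta\to0$. We obtain
\begin{align*}
\Delta\varphi(x_0)&\le-(m+1)\gamma_0+mh_0\gamma_0^2+m\gamma_0(1-h_0\gamma_0)+\ip{x_0}{Dq(x_0)}-h_0\\
&=-\gamma_0+\ip{x_0}{Dh(x_0)}-h_0.
\end{align*}

Thus $\Delta h\le g$ in the viscosity sense, where $g=-\gamma+\ip{x}{Dh}-h$ is continuous. On any ball where $g$ is less than a constant $b$, the function $h-b|x|^2/(2m+2)$ is viscosity superharmonic, hence superharmonic. So $\Delta h\le b$ there as distributions. A partition of unity with small supports now gives \eqref{super}.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop_barrier})]
Let $\nu$ be a constant unit vector. By \eqref{below}, applied at every point of $\Omega$,
\[
h(x+\tau\nu)+h(x-\tau\nu)-2h(x)\ge-\gamma(x)\tau^2
\]
for small $\tau$. Hence $\partial_\nu^2h\ge-\gamma$ as distributions. Combining this with \eqref{super}, we get
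\[
\Delta h-\partial_\nu^2h\le\ip{x}{Dh}-h.
\]
Let $h_\varepsilon$ be the convolution of $h$ with a standard mollifier supported in the ball of radius $\varepsilon$. Since $|Dh|\le1$, the mollification of $\ip{x}{Dh}$ differs from $\ip{x}{Dh_\varepsilon}$ by at most $\varepsilon$. Therefore, for small $\varepsilon$,
\[
\cL_Ph_\varepsilon\le-h_\varepsilon+\varepsilon
\]
near $x(\overline U)$, for every $m$--plane $P=\nu^\perp$. By \eqref{div} and Barta's inequality, $\lambda_1(-\Delta_f^U)\ge1-\varepsilon/\min_{x(\overline U)}h_\varepsilon$. Since $h$ is positive on the compact set $x(\overline U)$, we conclude by letting $\varepsilon\to0$.
\end{proof}

\section{Intersections and properness}

\subsection{The intersection principle}
The three propositions combine as follows.

\begin{proposition}\label{prop_meet}
Let $U$ be a compact domain in a self--shrinker $x_1\colon\Sigma_1\to\R^{m+1}$, and assume that
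\begin{equation}\label{large}
\lambda_1(-\Delta_f^U)<1,\qquad\lambda_1(-L^U)<-s^2.
\end{equation}
Let $x_2\colon\Sigma_2\to\R^{m+1}$ be an open subset of a self--shrinker that carries an $s$--sequence. Then $x_1(\overline U)\cap x_2(\Sigma_2)\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose not, and let $Z$ be a limit support of the $s$--sequence. It is non--empty, and it satisfies the maximum principle by Proposition \ref{prop_MP}. By Proposition \ref{prop_unstable}, it is disjoint from $x_1(U)$. Choose a compact domain $U'$ with $\overline{U'}\subset U$ and $\lambda_1(-\Delta_f^{U'})<1$. This contradicts Proposition \ref{prop_barrier}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_frankel})]
By Lemma \ref{lem_slow}(a), $\Sigma_2$ carries an $s$--sequence with $s<1$. By parts (a) and (c) of the same lemma,
\[
\lambda_1(-\Delta_f^{\Sigma_1})<1,\qquad\lambda_1(-L^{\Sigma_1})\le-1<-s^2.
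\]
So every sufficiently large compact domain $U\subseteq\Sigma_1$ satisfies \eqref{large}, and Proposition \ref{prop_meet} applies.
\end{proof}

\subsection{Embedded self--shrinkers}
For an embedding, we apply the intersection principle to a compact domain and to its complement.

\begin{proposition}\label{prop_finite}
Let $\Sigma$ be an embedded self--shrinker. Assume either that $\lambda_1(-\Delta_f^\Sigma)=0$, or that $\Sigma$ is complete with $\omega(\Sigma)<2$. Then $\vol_f(\Sigma)<\infty$.
\end{proposition}

\begin{proof}
Let $s<1$ be given by Lemma \ref{lem_slow}. As in the previous proof, there is a compact domain $U\subseteq\Sigma$ that satisfies \eqref{large}. If $\vol_f(\Sigma)=\infty$, then $\Sigma\setminus\overline U$ carries an $s$--sequence, by Lemma \ref{lem_slow}(b). Proposition \ref{prop_meet} then shows that $x(\overline U)$ meets $x(\Sigma\setminus\overline U)$. This is impossible, because $x$ is injective.
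\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_main})]
By Theorem \ref{th_DXCZ}, conditions (a) and (b) are equivalent to each other and to $\vol_f(\Sigma)<\infty$. They imply (c), since $x$ maps a geodesic ball into a Euclidean ball of the same radius. They imply (e), by testing with cut--off functions that tend to $1$. Clearly (c) implies (d). Finally, each of (d) and (e) gives $\vol_f(\Sigma)<\infty$, by Proposition \ref{prop_finite}.
\end{proof}

\begin{remark}
In \cite{PR} the half--space property is proved under extrinsic polynomial growth and, separately, under the intrinsic assumption $\vol_f(B_R^\Sigma)=O(R^2)$. Theorem \ref{th_main} shows that these two assumptions are equivalent for complete embedded self--shrinkers.
\end{remark}

\subsection{Minimal hypersurfaces of the sphere}

\begin{proof}[Proof (of Theorem \ref{th_sphere})]
Part (a) is contained in Proposition \ref{prop_finite}.

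For (b), let $\phi\colon M\to\mathbb{S}^{m+1}$ be the immersion, and suppose that $\lambda_1(-\Delta^M)=0$. The cone
\[
\Sigma=(0,\infty)\times M,\qquad x(r,p)=r\phi(p),
\]
is an embedded self--shrinker in $\R^{m+2}$, because $\mathbf H=0=x^\bot$. Put $d\varrho=r^me^{-r^2/2}dr$. The Rayleigh quotient of a product $\xi(r)\eta(p)$ on $\Sigma$ is
\[
\frac{\int(\xi')^2\,d\varrho}{\int\xi^2\,d\varrho}+\frac{\int r^{-2}\xi^2\,d\varrho}{\int\xi^2\,d\varrho}\cdot\frac{\int_M|\nabla\eta|^2}{\int_M\eta^2}.
\]
Since $m\ge2$, cutting off the constant $1$ near $0$ and near $\infty$ makes the first term as small as we wish. We then choose $\eta$ to make the second term small. Thus $\lambda_1(-\Delta_f^\Sigma)=0$. By (a) we have $\vol_f(\Sigma)<\infty$, that is, $\vol(M)<\infty$.

Fix $p\in M$ and let $v(r)=\vol(B_r^M(p))$. Viewed in $\R^{m+2}$, $M$ has mean curvature vector of length $m$. Moreover, $|\phi-\phi(p)|\le r$ on $B_r^M(p)$. The divergence theorem for $(\phi-\phi(p))^T$ therefore gives $m(1-r)v(r)\le rv'(r)$ for almost every $r$. So $r^{-m}e^{mr}v(r)$ is non--decreasing, and the volumes of unit balls in $M$ have a uniform positive lower bound. Being complete and of finite volume, $M$ is compact.

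Hence $\lambda_1(-\Delta^M)>0$ when $M$ is non--compact. In that case the test functions $\psi_{0,i}$ from the proof of Lemma \ref{lem_slow}, now taken on $M$, give
\[
\liminf_{R\to\infty}\frac{\log\vol(B_R^M)}{R}\ge2\sqrt{\lambda_1(-\Delta^M)}>0.\qedhere
\]
\end{proof}

\end{document}
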